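\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Capa}{cap}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The quantitative isocapacitary inequality: an elementary proof]{An elementary proof of the sharp quantitative isocapacitary inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isocapacitary inequality, stability estimates, Fraenkel asymmetry, polarization}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Philippis, Marini and Mukoseeva that the isocapacitary deficit controls the square of the asymmetry, for both the absolute and the relative capacity. The tools are a one-dimensional estimate along rays, spherical harmonics, the Sobolev inequality and reflections. The proof uses no regularity theory and no quantitative isoperimetric inequality, and its constants are computable.
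\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $N\ge3$, and write $B_r$ for the open ball of $\R^N$ with center $0$ and radius $r$. For $R\in(1,\infty]$, with $B_\infty=\R^N$, the capacity of an open set $\Omega\subset B_R$ is
\begin{equation}\label{e:cap}
\Capa_R(\Omega)=\inf\Bigl\{\int_{B_R}|\nabla u|^2dx:\ u\in C_c^\infty(B_R),\ u\ge1\text{ on }\Omega\Bigr\}.
\end{equation}
It is called \emph{relative} when $R<\infty$. The \emph{absolute} capacity is $\Capa=\Capa_\infty$. The classical isocapacitary inequality reads
\[
\Capa_R(\Omega)\ge\Capa_R(B_1)\qquad\text{if }|\Omega|=|B_1|.
\]
The stability problem asks how close to an optimal ball $\Omega$ has to be when the two sides almost agree. For $R<\infty$ the only optimal ball is $B_1$. For $R=\infty$ its translates are optimal too, which leads to the following notion.

\begin{defin}
The \emph{Fraenkel asymmetry} of an open set $\Omega$ with $|\Omega|=|B_1|$ is
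\[
\mathcal A(\Omega)=\inf_{x_0\in\R^N}\frac{|\Omega\Delta(x_0+B_1)|}{|B_1|}.
\]
\end{defin}

Hall, Hayman and Weitsman \cite{HHW} conjectured that $\Capa(\Omega)-\Capa(B_1)\ge c(N)\mathcal A(\Omega)^2$. Nearly round ellipsoids show that no smaller power is possible. Fusco, Maggi and Pratelli \cite{FMP09} obtained the estimate with the power $4$. The conjecture and its relative version were proved by De Philippis, Marini and Mukoseeva \cite{DMM}, and Mukoseeva \cite{Muk} then treated the $p$-capacity. The proof in \cite{DMM} follows the scheme of \cite{BDV}. It reduces the problem to smooth perturbations of the ball through the selection principle of \cite{CL} and the free boundary regularity theory of \cite{AC}.

A more direct approach to inequalities of this kind was recently found by Guerra, Machado and Ramos \cite{GMR}, who prove the sharp quantitative Faber--Krahn inequality by differentiating the asymmetry of level sets. It was adapted to fractional torsion by Goldman, Novaga and Ruffini \cite{GNR}, and to the capacities of order $s\in(0,1)$ by Wang and Liu \cite{WL}. These arguments take as an input the sharp quantitative isoperimetric inequality, in the form of \cite{FMP08} or in the stronger form of \cite{FJ,HL}.

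\subsection{Main result}
We give a new proof of the main theorem of \cite{DMM}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^N$ be open, with $|\Omega|=|B_1|$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $1<R<\infty$ and $\Omega\subset B_R$, then, with $c_1=c_1(N,R)>0$,
\[
\Capa_R(\Omega)-\Capa_R(B_1)\ge c_1|\Omega\Delta B_1|^2.
\]
\item With $c_2=c_2(N)>0$,
\[
\Capa(\Omega)-\Capa(B_1)\ge c_2\,\mathcal A(\Omega)^2.
\]
\end{enumerate}
\end{theorem}

The two parts are proved together. Besides calculus and the value of the capacity of a ball, we use only the Sobolev inequality $\|f\|_{L^{2N/(N-2)}(\R^N)}\le C(N)\|\nabla f\|_{L^2(\R^N)}$, for $f$ vanishing at infinity, and the expansion of a function in spherical harmonics. No earlier stability result is needed, and neither is the isocapacitary inequality itself. No constant is obtained by compactness, so $c_1$ and $c_2$ can be computed by following the proof.

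\subsection{Strategy of the proof and structure of the paper}
The second order expansion of the capacity in \cite{DMM}, modeled on Fuglede's work \cite{Fug}, requires $\partial\Omega$ to be close to a sphere in $C^{2,\gamma}$. Most of that paper is spent in reaching this situation. Our main observation is that a \emph{lower} bound needs no smoothness, provided that the spectral analysis is carried out on a fixed sphere $\partial B_{1+\eps}$ rather than on $\partial\Omega$.

Inside this sphere we discard the tangential derivatives. The energy then decouples into one-dimensional problems, one for each ray, and these produce the negative part of the second variation, with coefficient $N-1+O(\eps)$. Outside the sphere we discard the constraint, and spherical harmonics produce the positive part, with a coefficient strictly larger than $N-1$. This is done in Section~\ref{s:rays}. Two errors remain, due to the part of $\Omega$ outside $B_{1+\eps}$ and to the rays that contain too little of $\Omega$. In Section~\ref{s:local} the Sobolev inequality absorbs both, as soon as $\Omega$ is close to the ball \emph{in measure}. In Section~\ref{s:pol} we lower the asymmetry of an arbitrary set to any prescribed value by reflections, without increasing its capacity. The theorem follows in Section~\ref{s:proof}.

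Several ingredients are borrowed, although we prove them in the form we need. Our asymmetry is a truncation of the one in \cite{BDV,DMM}. The eigenvalues in Lemma~\ref{l:gap} are those found in \cite[Section~2]{DMM}, and the Sobolev inequality controls the distant part of $\Omega$ also in \cite[Section~6]{DMM}. Describing a rough set by its mass on each ray is a device from the stability theory of Riesz-type energies \cite{Chr,FL,FP}. The idea of following a symmetrization until it enters the perturbative regime comes from Christ \cite{Chr}; see also \cite{DEFFL}. Polarization is treated in \cite{BS}, and its relation to continuous symmetrization in \cite{Sol}. The averaging over half-spaces in Section~\ref{s:pol} follows Burchard and Fortier \cite{BF}.

\section{Fuglede's computation along rays}\label{s:rays}

\begin{notation}
We fix $R\in(1,\infty]$ and put $B=B_1$, $S=\partial B$. Surface measure on $S$ is denoted by $d\theta$ or $|\cdot|$, and $\|\cdot\|$ is the norm of $L^2(S)$. The positive constants $C$, $c$, and those implicit in $O(\cdot)$, depend only on $N$. A set is \emph{admissible} if it is open, bounded, contained in $B_R$ and of volume $|B|$. Its \emph{deficit} is $D(\Omega)=\Capa_R(\Omega)-\Capa_R(B)$.
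\end{notation}

\begin{defin}
Let $k(x)=\min\{|x|,2\}-1$. For a bounded open set $\Omega$ we put
\[
\alpha_0(\Omega)=\int_{\Omega\Delta B}|k|\,dx=\int_\Omega k\,dx-\int_Bk\,dx,
\]
and we define
\begin{enumerate}[label=(\Alph*)]
\item $\alpha(\Omega)=\alpha_0(\Omega)$ if $R<\infty$;
\item $\alpha(\Omega)=\inf_{x_0\in\R^N}\alpha_0(\Omega-x_0)$ if $R=\infty$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{l:alpha}
Let $\Omega$ and $\Omega'$ be admissible. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c|\Omega\Delta B|^2\le\alpha_0(\Omega)\le|\Omega\Delta B|\le2|B|$;
\item $|\alpha(\Omega)-\alpha(\Omega')|\le|\Omega\Delta\Omega'|$;
\item if $R=\infty$, then after a translation of $\Omega$ we have
\begin{equation}\label{e:center}
\alpha(\Omega)=\alpha_0(\Omega),\qquad\int_{\Omega\cap B_2}\frac{x}{|x|}\,dx=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (i) and (ii) hold because $|k|\le1$. For $0<\tau\le1$ we have
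\[
|\Omega\Delta B|\le|\{|k|<\tau\}|+\alpha_0(\Omega)/\tau\le C\tau+\alpha_0(\Omega)/\tau,
\]
and optimizing in $\tau$ completes (i). The function $x_0\mapsto\int_\Omega k(x-x_0)\,dx$ is $C^1$, and it equals its supremum $|\Omega|$ for large $|x_0|$. It therefore has a minimum point, which we move to the origin. The gradient vanishes there, and this gives \eqref{e:center}.
\end{proof}

\subsection{Splitting the energy}
Let
\[
U(r)=\int_r^R\tau^{1-N}d\tau,\qquad h=U(1)\in(0,1].
\]
The capacitary potential of $B$ is $\min\{U(|x|)/h,1\}$, and $\Capa_R(B)=|S|/h$. We call $u$ a \emph{competitor} for $\Omega$ if it is Lipschitz, compactly supported in $B_R$, and satisfies $h1_\Omega\le u\le h$. By truncation in one direction and mollification in the other, $h^2\Capa_R(\Omega)$ is the infimum of the Dirichlet energy over all competitors. Thus
\begin{equation}\label{e:delta}
h^2D(\Omega)=\inf_u\delta(u),\qquad\text{where}\quad\delta(u)=\int_{B_R}|\nabla u|^2dx-h|S|.
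\end{equation}

For the rest of this section we fix an admissible set $\Omega$, a competitor $u$, and a number $0<\eps\le1/(4N)$ such that $\rho=1+\eps<R$. Since $\rho^{N-1}\le2$,
\begin{equation}\label{e:a}
a:=h-U(\rho)\in[\eps/2,\eps].
\end{equation}
We put $\varphi(x)=u(x)-U(|x|)$. The quantities attached to the exterior of $B_\rho$ are
\[
E=\int_{B_R\setminus B_\rho}|\nabla\varphi|^2dx,\qquad m=|\Omega\setminus B_\rho|,\qquad g(\theta)=\varphi(\rho\theta)\quad(\theta\in S).
\]
In the interior, let $F_\theta=\{r\in(0,\rho):r\theta\in\Omega\}$. The excess volume and the asymmetry carried by the ray of direction $\theta$ are
\[
y(\theta)=\int_{F_\theta}r^{N-1}dr-\frac1N,\qquad w(\theta)=\int_{F_\theta\Delta(0,1)}|r-1|\,r^{N-1}dr.
\]
Since $|\Omega|=|B|$ and $|k|\le1$,
\begin{equation}\label{e:yw}
\int_Sy\,d\theta=-m,\qquad\int_Sw\,d\theta\ge\alpha_0(\Omega)-m.
\end{equation}

Because $r^{N-1}U'(r)=-1$ and $\varphi(r\theta)\to0$ as $r\to R$, expanding the square gives
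\[
\int_{B_R\setminus B_\rho}|\nabla u|^2dx=E+\int_S\bigl(2g+U(\rho)\bigr)d\theta.
\]
In $B_\rho$ we use $|\nabla u|\ge|\partial_ru|$. Together with the first relation in \eqref{e:yw}, this yields
\begin{equation}\label{e:split}
\delta(u)\ge E-m+\int_SL\,d\theta,
\end{equation}
where
\[
L(\theta)=\int_0^\rho|\partial_ru(r\theta)|^2r^{N-1}dr-a+2g(\theta)-y(\theta).
\]

\subsection{The estimate on a single ray}
We single out the rays that contain too little of $\Omega$, by setting
\[
Z=\{\theta\in S:y(\theta)<-2\eps\},\qquad\psi=y\,1_{S\setminus Z}.
\]
The function $\psi$ plays the part of the graph function of a nearly spherical set.

\begin{lemma}\label{l:ray}
There are $c_0\in(0,1/16]$ and $C_0>0$, depending only on $N$, such that at every point of $S$
\begin{equation}\label{e:ray}
L\ge c_0\Bigl(\eps w+\frac{(g-\psi)^2}{\eps}\Bigr)-(N-1+C_0\eps)\psi^2+1_Z\Bigl(c_0|y|-\frac{3g^2}{\eps}\Bigr).
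\end{equation}
\end{lemma}

\begin{proof}
We fix $\theta$, write $F=F_\theta$, and regard $u$ and $\varphi$ as functions of $r$.

\medskip\noindent\textbf{Case 1: $\theta\in Z$.}
Here $\psi=0$ and $-y=|y|>2\eps$. From $a\le\eps$ and $2|g|\le\eps/2+2g^2/\eps$ we get
\[
L\ge|y|-a-2|g|\ge\frac{|y|}4-\frac{2g^2}\eps.
\]
Moreover,
\[
w\le\int_{F\Delta(0,1)}r^{N-1}dr=|y|+2\int_{F\setminus(0,1)}r^{N-1}dr\le|y|+4\eps\le3|y|.
\]
Hence \eqref{e:ray} holds for any $c_0\le1/16$.

\medskip\noindent\textbf{Case 2: $\theta\notin Z$.}
Here $\psi=y\ge-2\eps$. Define $s>0$ by $s^N=1+Ny$, so that $F$ and $(0,s)$ have the same mass for the measure $r^{N-1}dr$. Let $t=\sup F$. Then
\[
\tfrac12\le1-2N\eps\le s\le t\le1+\eps,\qquad y=\int_1^sr^{N-1}dr=(1+O(\eps))(s-1).
\]
By continuity $u(t)=h$, and so $z:=\varphi(t)=\int_1^tr^{1-N}dr$. We introduce the nonnegative quantities
\[
I=\int_t^\rho(\varphi')^2r^{N-1}dr,\qquad\ell=\int_s^tr^{1-N}dr,\qquad Q=I+\ell+\eps y^2.
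\]
Since $u'=\varphi'-r^{1-N}$,
\[
\int_t^\rho(u')^2r^{N-1}dr=I-2(g-z)+(a-z),
\]
and therefore $L\ge I+z-y$. By Taylor's formula,
\begin{equation}\label{e:taylor}
z-y=\ell-\int_1^s\bigl(r^{N-1}-r^{1-N}\bigr)dr=\ell-\bigl(N-1+O(\eps)\bigr)y^2.
\end{equation}
Thus $L\ge Q-(N-1+C_0\eps)y^2$, and it only remains to check that
\begin{equation}\label{e:Q}
\eps w+\frac{(g-y)^2}\eps\le CQ.
\end{equation}
The Cauchy--Schwarz inequality on $(t,\rho)$ gives $(g-z)^2\le C\eps I$. Since $\ell$ and $|y|$ are at most $C\eps$, \eqref{e:taylor} gives $(z-y)^2\le C\eps(\ell+\eps y^2)$. Hence $(g-y)^2\le C\eps Q$. Finally, $F\setminus(0,s)$ is contained in $[s,t]$ and has the same mass as $(0,s)\setminus F$. Consequently
\[
w\le\int_{(0,s)\Delta(0,1)}|r-1|\,r^{N-1}dr+2\int_s^tr^{N-1}dr\le C(y^2+\ell),
\]
and \eqref{e:Q} follows.
\end{proof}

\subsection{The exterior estimates}
Let $P$ be the orthogonal projection of $L^2(S)$ onto the closed span of the spherical harmonics of degree at least $d$, where $d$ and a number $\lambda\in(N-1,N]$ are given by
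\begin{enumerate}[label=(\Alph*)]
\item $d=1$ and $\lambda=N-1+R^{-N}$ if $R<\infty$;
\item $d=2$ and $\lambda=N$ if $R=\infty$.
\end{enumerate}

\begin{lemma}\label{l:gap}
We have $E\ge\lambda\|Pg\|^2$.
\end{lemma}

\begin{proof}
Expand $\varphi(r\,\cdot)$ in an orthonormal basis of spherical harmonics. The coefficient $f(r)$ of a harmonic of degree $n$ contributes
\[
\int_\rho^R\Bigl((f')^2+n(n+N-2)\frac{f^2}{r^2}\Bigr)r^{N-1}dr
\]
to $E$. Suppose that $n\ge d$. Then $f$ vanishes near $R$, because $U$ is radial and $u$ has compact support. With $j=d+N-2$, the contribution is at least
\[
\int_\rho^R\Bigl((f')^2+jd\,\frac{f^2}{r^2}\Bigr)r^{N-1}dr=j\rho^{N-2}f(\rho)^2+\int_\rho^R\Bigl(f'+\frac{jf}r\Bigr)^2r^{N-1}dr,
\]
as one sees by expanding the square and integrating by parts. If $R=\infty$, then $j=\lambda$. If $R<\infty$, then $j=N-1$ and
\[
\int_\rho^R\Bigl(f'+\frac{jf}r\Bigr)r^{N-1}dr=-\rho^{N-1}f(\rho),
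\]
so by Cauchy--Schwarz the integral of the square is at least $R^{-N}f(\rho)^2$. In both cases the contribution is at least $\lambda f(\rho)^2$. Summing over the harmonics of degree at least $d$ gives the claim.
\end{proof}

\begin{lemma}\label{l:sob}
We have
\[
m\le C\eps^{-2}m^{2/N}E\qquad\text{and}\qquad\int_Zg^2d\theta\le C|Z|^{1/(N-1)}E.
\]
\end{lemma}

\begin{proof}
Let $2^*=2N/(N-2)$. Extend the restriction of $\varphi$ to $B_R\setminus B_\rho$ by zero outside $B_R$, and then to $B_\rho$ by composing with the inversion $x\mapsto\rho^2x/|x|^2$. The energy of the extension in $B_\rho$ equals $\int_{B_R\setminus B_\rho}(\rho/|x|)^{2N-4}|\nabla\varphi|^2dx\le E$. The Sobolev inequality therefore gives
\[
\|\varphi\|^2_{L^{2^*}(B_R\setminus B_\rho)}\le CE.
\]
On $\Omega\setminus B_\rho$ we have $\varphi\ge a\ge\eps/2$, by \eqref{e:a}. Hence $\eps^2m^{1-2/N}\le CE$, which is the first claim.

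Next let $q=2(N-1)/(N-2)$, so that $2(q-1)=2^*$. Integrating along rays and using $\rho\ge1$, we find
\[
\int_S|g|^qd\theta\le q\int_{B_R\setminus B_\rho}|\varphi|^{q-1}|\nabla\varphi|\,dx\le CE^{(q-1)/2}E^{1/2}=CE^{q/2}.
\]
Since $1-2/q=1/(N-1)$, the second claim follows from H\"older's inequality.
\end{proof}

\section{Stability for sets with small asymmetry}\label{s:local}

\begin{theorem}\label{t:local}
There are $\kappa,\eta>0$, depending only on $N$ and $R$, such that $D(\Omega)\ge\kappa\,\alpha(\Omega)$ for every admissible $\Omega$ with $\alpha(\Omega)\le\eta$.
\end{theorem}

When $R=\infty$ the constants depend on $N$ alone. In particular, they do not depend on the diameter of $\Omega$.

\begin{proof}
Since $\lambda>N-1$, we can fix $\eps=\eps(N,R)\in(0,1/(4N)]$ so small that $1+\eps<R$ and that $\mu=N-1+C_0\eps$ satisfies
\begin{equation}\label{e:eps}
\mu\Bigl(\frac1{(1-\eps)\lambda}+\frac\eps{c_0}\Bigr)\le1.
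\end{equation}
This implies $\mu\le N$. If $R=\infty$, we translate $\Omega$ so that \eqref{e:center} holds. In both cases we then have $\alpha(\Omega)=\alpha_0(\Omega)$, and $v:=|\Omega\Delta B|\le C\sqrt\eta$ by Lemma~\ref{l:alpha}. By the choice of $\eta$ we may thus take $v$ as small as we like in terms of $N$ and $\eps$.

Let $u$ be a competitor for $\Omega$; if there is none, then $D(\Omega)=+\infty$. We use the notation of Section~\ref{s:rays} and put $b=\int_Z|y|\,d\theta$. Since $y<-2\eps$ on $Z$, we have $2\eps|Z|\le b\le|B\setminus\Omega|$. Hence
\begin{equation}\label{e:small}
m+b\le v,\qquad|Z|\le v/\eps.
\end{equation}
We insert \eqref{e:ray} in \eqref{e:split}. Using \eqref{e:yw} and $c_0(1+\eps)\le1$, we obtain
\begin{equation}\label{e:master}
\begin{split}
\delta(u)\ge{}&c_0\eps\,\alpha(\Omega)+E+\frac{c_0}\eps\|g-\psi\|^2+c_0(m+b)\\
&-\Bigl(2m+\frac3\eps\int_Zg^2d\theta\Bigr)-\mu\|\psi-P\psi\|^2-\mu\|P\psi\|^2.
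\end{split}
\end{equation}
We estimate the three terms of the second line in turn.

\medskip\noindent\textbf{Step 1: the errors.}
By Lemma~\ref{l:sob} and \eqref{e:small}, if $v$ is small enough,
\[
2m+\frac3\eps\int_Zg^2d\theta\le C\Bigl(\eps^{-2}v^{2/N}+\eps^{-1}(v/\eps)^{1/(N-1)}\Bigr)E\le\eps E.
\]

\medskip\noindent\textbf{Step 2: the low modes.}
By \eqref{e:yw}, $|\int_S\psi\,d\theta|\le m+b$. If $R=\infty$, then \eqref{e:center} gives
\[
\Bigl|\int_Sy(\theta)\,\theta\,d\theta\Bigr|=\Bigl|\int_{\Omega\cap B_\rho}\frac x{|x|}\,dx\Bigr|=\Bigl|\int_{\Omega\cap(B_2\setminus B_\rho)}\frac x{|x|}\,dx\Bigr|\le m,
\]
so that also $|\int_S\psi(\theta)\,\theta\,d\theta|\le m+b$. In both cases $\|\psi-P\psi\|\le C(m+b)$. By \eqref{e:small}, if $v$ is small enough,
\[
\mu\|\psi-P\psi\|^2\le Cv(m+b)\le c_0(m+b).
\]

\medskip\noindent\textbf{Step 3: the high modes.}
We have $\|P\psi\|\le\|Pg\|+\|g-\psi\|$. The Cauchy--Schwarz inequality, \eqref{e:eps} and Lemma~\ref{l:gap} give
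\begin{align*}
\mu\|P\psi\|^2&\le\mu\Bigl(\frac1{(1-\eps)\lambda}+\frac\eps{c_0}\Bigr)\Bigl((1-\eps)\lambda\|Pg\|^2+\frac{c_0}\eps\|g-\psi\|^2\Bigr)\\
&\le(1-\eps)E+\frac{c_0}\eps\|g-\psi\|^2.
\end{align*}

With these three bounds, \eqref{e:master} reduces to $\delta(u)\ge c_0\eps\,\alpha(\Omega)$. By \eqref{e:delta} and $h\le1$, the theorem holds with $\kappa=c_0\eps$.
\end{proof}

\section{Reduction to sets with small asymmetry}\label{s:pol}

\begin{lemma}\label{l:reduce}
Let $\Omega$ be admissible and let $0<\eta<\alpha(\Omega)$. Then there is an admissible set $\tilde\Omega$ such that $\alpha(\tilde\Omega)=\eta$ and $D(\tilde\Omega)\le D(\Omega)$.
\end{lemma}

\begin{proof}
Fix a finite $T\le R$ such that $\Omega\subset B_T$.

\medskip\noindent\textbf{Step 1: polarization.}
For $e\in S$ and $t>0$, let $H=H(e,t)=\{x:x\cdot e<t\}$, and let $\sigma x=x-2(x\cdot e-t)e$ be the reflection in $\partial H$. The polarization of a function $f\ge0$ on $\R^N$ is
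\[
f^H=\max\{f,f\circ\sigma\}\ \text{ in }H,\qquad f^H=\min\{f,f\circ\sigma\}\ \text{ in }\R^N\setminus H.
\]
The polarization of $1_\Omega$ is the indicator function of the open set
\[
\Omega^H=(\Omega\cap\sigma\Omega)\cup\bigl((\Omega\cup\sigma\Omega)\cap H\bigr).
\]
This set is obtained by moving to $\sigma x$ each point $x\in\Omega\setminus H$ with $\sigma x\notin\Omega$. In particular $|\Omega^H|=|\Omega|$. Since
\begin{equation}\label{e:sigma}
|\sigma x|^2=|x|^2-4t(x\cdot e-t),
\end{equation}
the point of the pair $\{x,\sigma x\}$ that lies in $H$ is the closer to the origin. So if $f$ vanishes outside some $B_r$, then so does $f^H$. Hence $\Omega^H$ is admissible and contained in $B_T$.

If $u$ is a competitor for $\Omega$, then $u^H$ is Lipschitz, because $u=u\circ\sigma$ on $\partial H$. As polarization preserves order, $u^H$ is a competitor for $\Omega^H$. For almost every $x$, the values of $|\nabla u^H|$ at $x$ and $\sigma x$ are those of $|\nabla u|$, possibly exchanged. Thus $\delta(u^H)=\delta(u)$, and $D(\Omega^H)\le D(\Omega)$.

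\medskip\noindent\textbf{Step 2: a polarization that decreases $\alpha_0$.}
By the description of $\Omega^H$,
\[
\alpha_0(\Omega)-\alpha_0(\Omega^H)=\int_{\Omega\setminus H}1_{\R^N\setminus\Omega}(\sigma x)\bigl(k(x)-k(\sigma x)\bigr)dx.
\]
We integrate over $(e,t)\in S\times(0,T)$. For fixed $x$, the substitution $x'=\sigma x$ amounts to polar coordinates centered at $x$, with radius $2(x\cdot e-t)$. Hence $dx'=2|x-x'|^{N-1}dt\,de$, and by \eqref{e:sigma} the range $0<t<x\cdot e$ corresponds to $|x'|<|x|$. Therefore
\begin{align*}
\int_S\int_0^T\bigl(\alpha_0(\Omega)-\alpha_0(\Omega^{H(e,t)})\bigr)dt\,de
&=\int_\Omega\int_{B_{|x|}\setminus\Omega}\frac{k(x)-k(x')}{2|x-x'|^{N-1}}\,dx'dx\\
&\ge\frac1{2(2T)^{N-1}}\int_{\Omega\setminus B}\int_{B\setminus\Omega}\bigl(k(x)-k(x')\bigr)dx'dx,
\end{align*}
where we used that $k(x)\ge k(x')$ for $|x'|<|x|$. Since $|\Omega\setminus B|=|B\setminus\Omega|$, the last double integral equals $\frac12|\Omega\Delta B|\,\alpha_0(\Omega)$, which is at least $\frac12\alpha_0(\Omega)^2$. So there is a half-space $H=H(e,t)$, with $0<t<T$, such that
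\begin{equation}\label{e:drop}
\alpha_0(\Omega^H)\le\alpha_0(\Omega)-\beta\,\alpha_0(\Omega)^2,\qquad\beta=\beta(N,T)>0.
\end{equation}

\medskip\noindent\textbf{Step 3: reaching the value $\eta$.}
Starting from $\Omega_0=\Omega$ and iterating \eqref{e:drop}, we get admissible sets $\Omega_{n+1}=\Omega_n^{H(e_n,t_n)}\subset B_T$ with $\alpha(\Omega_n)\le\alpha_0(\Omega_n)\to0$. Choose $n$ such that $\alpha(\Omega_{n+1})\le\eta<\alpha(\Omega_n)$, and consider the sets
\[
\Omega(t)=\Omega_n^{H(e_n,t)},\qquad t_n\le t\le T.
\]
By Step~1 they are admissible and satisfy $D(\Omega(t))\le D(\Omega)$. We have $\Omega(t_n)=\Omega_{n+1}$, and $\Omega(T)=\Omega_n$ because $\Omega_n\subset H(e_n,T)$. As $t$ varies, the reflected copy of $\Omega_n$ moves by translation, so $t\mapsto1_{\Omega(t)}$ is continuous in $L^1$. By Lemma~\ref{l:alpha}(ii) and the intermediate value theorem, $\alpha(\Omega(t))=\eta$ for some $t$.
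\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For an unbounded set the infimum in \eqref{e:cap} is $+\infty$ (see also Remark~\ref{r:unbounded}), so we may assume that $\Omega$ is admissible. Let $\kappa$ and $\eta$ be as in Theorem~\ref{t:local}. If $\alpha(\Omega)\le\eta$, then $D(\Omega)\ge\kappa\,\alpha(\Omega)$. Otherwise we apply Theorem~\ref{t:local} to the set $\tilde\Omega$ of Lemma~\ref{l:reduce} and find
\[
D(\Omega)\ge D(\tilde\Omega)\ge\kappa\eta\ge\frac{\kappa\eta}{2|B|}\,\alpha(\Omega).
\]
In either case,
\begin{equation}\label{e:final}
\Capa_R(\Omega)-\Capa_R(B)\ge\kappa\min\Bigl\{1,\frac\eta{2|B|}\Bigr\}\,\alpha(\Omega).
\end{equation}
By Lemma~\ref{l:alpha}(i), $\alpha(\Omega)\ge c|\Omega\Delta B|^2$ if $R<\infty$, and $\alpha(\Omega)\ge c\,\mathcal A(\Omega)^2$ if $R=\infty$. This proves (A) and (B).
\end{proof}

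\begin{rem}
If $R<\infty$, then $\bigl|1-|x|\bigr|\le R|k(x)|$ in $B_R$. Hence \eqref{e:final} also gives the refinement of (A) noted in \cite{DMM}, in which $|\Omega\Delta B|^2$ is replaced by $\int_{\Omega\Delta B}\bigl|1-|x|\bigr|\,dx$.
\end{rem}

\begin{rem}\label{r:unbounded}
One may prefer to define the absolute capacity by minimizing over all $u\in L^{2^*}(\R^N)$ with $\nabla u\in L^2$ and $u\ge1$ almost everywhere in $\Omega$, so that unbounded sets can have finite capacity. Part (B) still holds, with the same constant. Indeed, let $u$ be such a function, let $\Omega_n\Subset\Omega$ be nonempty open sets increasing to $\Omega$, and let $r_n^N=|\Omega_n|/|B|$. Mollifying and cutting off $u$, and then scaling, we get
\[
\int_{\R^N}|\nabla u|^2dx\ge\Capa(\Omega_n)\ge r_n^{N-2}\bigl(\Capa(B)+c_2\,\mathcal A(\Omega_n/r_n)^2\bigr).
\]
Since $r_n\to1$ and $|(\Omega_n/r_n)\Delta\Omega|\to0$, the right-hand side tends to $\Capa(B)+c_2\,\mathcal A(\Omega)^2$.
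\end{rem}

\end{document}
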